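# Indecomposable summands of tensor products of simple modules for simple algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, Doty and Martin showed that for $\mathrm{SL}_3$ in characteristics 2 and 3, every indecomposable summand of a tensor product of two simple modules is a twisted tensor product of members of a finite family. We prove this for every simple simply connected group in characteristic $p\ge 2h-2$, and for products of $n$ simple modules when $p\ge n(h-1)$. The factorisation is unique, and the multiplicities are entries of products of matrices from a finite list. For $\mathrm{SL}_3$ we determine the family for all $p\ge5$. This solves the unrestricted decomposition problem left open by Bowman, Doty and Martin.

## 1. Introduction

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$. All modules are rational and finite-dimensional, and "summand" means direct summand. We follow the notation of [J2]:

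- $X^+$ and $X_r$ are the sets of dominant and $p^r$-restricted weights.
- $L(\lambda)$ and $T(\lambda)$ are the simple and indecomposable tilting modules, $\chi(\lambda)$ is the Weyl character, and $\mathrm{St}=L((p-1)\rho)$.
- $G_r$ is the $r$th Frobenius kernel, and $M^{[r]}$ is the $r$th Frobenius twist of $M$.
- $\alpha_0$ is the highest short root, and $h=\langle\rho,\alpha_0^\vee\rangle+1$ is the Coxeter number.

For $\lambda\in X^+$ we put $|\lambda|=\langle\lambda,\alpha_0^\vee\rangle$ and write $\lambda=\sum_jp^j\lambda^j$ with $\lambda^j\in X_1$. Steinberg's theorem gives
$$L(\lambda)\otimes L(\mu)\cong\bigotimes_j\bigl(L(\lambda^j)\otimes L(\mu^j)\bigr)^{[j]}.$$
Decomposing each bracket gives a direct sum decomposition of the left side, but its terms may split further. The problem is to control this splitting.

### Previous results

- Doty and Henke [DH] solved the problem for $\mathrm{SL}_2$.
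- Bowman, Doty and Martin [BDM1] solved it for $\mathrm{SL}_3$ with $p=2,3$. They found a finite family such that every indecomposable summand is a twisted tensor product of its members.
- In [BDM2] they treated $\mathrm{SL}_3$ with $p\ge5$ for restricted $\lambda,\mu$. They state there that "the general (unrestricted) decomposition problem remains open".
- Gruber [G1] reduced the question of complete reducibility to restricted weights. In [G2] he proved a Steinberg-type theorem for one distinguished summand, the generic direct summand, and determined that summand in types $A_1$ and $A_2$. Gruber and Mancini [GM] studied the completely reducible and multiplicity-free products for $\mathrm{SL}_3$ and $\mathrm{Sp}_4$.

I know of no further case in which all summands have been described.

### New results

Fix $n\ge2$ and put
$$c=(n-1)(h-1),\qquad \Gamma=\{\gamma\in X^+:|\gamma|<c\}.$$
The set $\Gamma$ is finite and independent of $p$. For a tuple $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_n)$ of dominant weights, put
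$$P(\boldsymbol\lambda)=L(\lambda_1)\otimes\cdots\otimes L(\lambda_n),\qquad \boldsymbol\lambda^j=(\lambda_1^j,\dots,\lambda_n^j).$$
We also abbreviate
$$[D_0,\dots,D_r]=D_0\otimes D_1^{[1]}\otimes\cdots\otimes D_r^{[r]}.$$

**Theorem A.** *Let $p\ge n(h-1)$. There is a finite set $\mathcal D$ of $G$-modules, indecomposable and pairwise non-isomorphic over $G_1$, with the following properties.*

1. *For $\boldsymbol\sigma\in X_1^n$ and $D\in\mathcal D$ there are unique $\Gamma\times\Gamma$ matrices $B(\boldsymbol\sigma,D)$ of non-negative integers such that, for all $\gamma\in\Gamma$,*
$$P(\boldsymbol\sigma)\otimes L(\gamma)\cong\bigoplus_{D\in\mathcal D,\ \delta\in\Gamma}\bigl(D\otimes L(\delta)^{[1]}\bigr)^{\oplus B(\boldsymbol\sigma,D)_{\gamma,\delta}}.\tag{1.1}$$
*Every member of $\mathcal D$ occurs in one of these decompositions.*

2. *For each $r$, the modules $[D_0,\dots,D_r]$ with all $D_j\in\mathcal D$ are indecomposable and pairwise non-isomorphic over $G_{r+1}$, and hence over $G$.*

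3. *For $\boldsymbol\lambda\in X_r^n$, the module $P(\boldsymbol\lambda)$ is a direct sum of modules $[D_0,\dots,D_r]$ with all $D_j\in\mathcal D$. The multiplicity of $[D_0,\dots,D_r]$ is*
$$\bigl(B(\boldsymbol\lambda^0,D_0)\,B(\boldsymbol\lambda^1,D_1)\cdots B(\boldsymbol\lambda^r,D_r)\bigr)_{0,0}.$$

4. *For $\boldsymbol\lambda\in X_r^n$, every indecomposable $G_r$-summand of $P(\boldsymbol\lambda)$ is isomorphic to the restriction of a $G$-module $[D_0,\dots,D_{r-1}]$ with all $D_j\in\mathcal D$.*

The weight $\delta$ in (1.1) behaves like a carry in base-$p$ addition. Part (4) extends the lifting of projective indecomposable $G_r$-modules for $p\ge 2h-2$ [J1] to all summands of tensor products of two simple $G_r$-modules.

For $\mathrm{SL}_3$ write $(a,b)=a\omega_1+b\omega_2$, and let
$$C_2=\{(a,b):a,b\le p-2,\ a+b\ge p-1\}.$$
For $\nu\in C_2$, let $M(\nu)$ be the module of length five, with head and socle $L(\nu)$, constructed in [BDM2].

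**Theorem B.** *Let $G=\mathrm{SL}_3$, $p\ge5$ and $n=2$, so that $\Gamma=\{0,\omega_1,\omega_2\}$.*

1. *The set $\mathcal D$ consists of the following $6p^2-8p+3$ modules:*
$$\{T(a,b):\max(a,b)\le2p-2\ \text{ or }\ a+b\le3p-3\}\ \cup\ \{L(\nu),M(\nu):\nu\in C_2\}.$$
*Each occurs as a factor $D_j$ of a summand of some $L(\lambda)\otimes L(\mu)$.*

2. *The summands in (1.1) with $\delta\ne0$ all have the form $T(\nu+p\omega_i)\cong T(\nu)\otimes L(\omega_i)^{[1]}$ with $\nu\in(p-1)\rho+X_1$.*

3. *For all $\lambda,\mu\in X^+$, every indecomposable summand of $L(\lambda)\otimes L(\mu)$ has simple socle and simple head.*

Setting $p=3$ in the list gives exactly the family $\mathfrak F'$ of [BDM1]. Together with that paper, Theorems A and B settle the problem for $\mathrm{SL}_3$ in every characteristic.

Let $K(\lambda,\mu)$ denote the indecomposable summand of $L(\lambda)\otimes L(\mu)$ having $\lambda+\mu$ as a weight.

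**Corollary C.** *For any $G$ with $p\ge2h-2$,*
$$K(\lambda,\mu)\cong\bigotimes_jK(\lambda^j,\mu^j)^{[j]}.$$
*In particular, $L(\lambda)\otimes L(\mu)$ is indecomposable if and only if every $L(\lambda^j)\otimes L(\mu^j)$ is.*

For general $G$, Theorem A reduces the problem to the finitely many decompositions (1.1); it does not compute them. Some hypothesis on $p$ is necessary (Section 6).

### Method

The idea of carrying a twisted factor to the next digit appears, for $p=3$, in [BDM1, §4.3]. There it rests on a case-by-case determination of socles. We instead produce the carry from a $G$-stable Wedderburn complement in $\operatorname{End}_{G_1}(M)$.

For linearly reductive actions such complements go back to Mostow [M] and Taft [T]. Here they exist because of a weight estimate, in the spirit of [J1]. Sobaje [S] also treats the lifting of $G_1$-decompositions as a fixed-point problem.

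## 2. Weight estimates

For a $G$-module $M\neq0$, let $|M|$ be the maximum of $\langle\nu,\alpha_0^\vee\rangle$ over the weights $\nu$ of $M$. For the zero module we use the value $-\infty$. This quantity does not increase on passing to subquotients. For non-zero modules,
$$|M|\ge0,\quad |M^*|=|M|,\quad |M\otimes N|=|M|+|N|,\quad |M^{[1]}|=p|M|.$$
Also $|L(\lambda)|=|\lambda|$, and $|\sigma|\le(p-1)(h-1)$ for $\sigma\in X_1$.

The Frobenius map identifies $G/G_1$ with $G$. So we can define a $G$-module $\mathcal H(M,N)$ by
$$\mathcal H(M,N)^{[1]}=\operatorname{Hom}_{G_1}(M,N).$$
Then $\operatorname{Hom}_G(M,N)=\mathcal H(M,N)^G$ and $\operatorname{Hom}_{G_{r+1}}(M,N)=\mathcal H(M,N)^{G_r}$. Moreover
$$\mathcal H(M\otimes U^{[1]},N\otimes V^{[1]})\cong\mathcal H(M,N)\otimes\operatorname{Hom}_k(U,V),\tag{2.1}$$
compatibly with composition.

**Lemma 1.** *Let $N$ be a $G$-module.*

(a) *If $|N|<2(p-h+1)$, then $H^1(G,N)=0$.*

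(b) *If $|N|\le p-h+1$, then $N$ is semisimple.*

*Proof.* We use the linkage principle and the fact that simple $G$-modules have no self-extensions [J2, II.6.17, II.2.12].

(a) It suffices to treat $N=L(\xi)$. Suppose $H^1(G,L(\xi))\ne0$. Then $\xi\ne0$ and $\xi+\rho=w\rho+p\beta$, with $w$ in the Weyl group $W$ and $\beta$ in the root lattice. Since $\xi$ is dominant and non-zero, $\beta\ne0$.

Choose $u\in W$ with $u\beta$ dominant. A non-zero element of the root lattice is not minuscule, so $\langle u\beta,\alpha_0^\vee\rangle\ge2$. Hence
$$|\xi|+h-1\ \ge\ \langle u(\xi+\rho),\alpha_0^\vee\rangle\ \ge\ 2p-(h-1).$$
Thus $|\xi|\ge2(p-h+1)$, a contradiction.

(b) The highest weights of the composition factors lie in the closure of the fundamental alcove. Distinct weights there are not linked. ∎

**Lemma 2.** *Let $m\ge2$, let $\sigma_1,\dots,\sigma_m\in X_1$, and let $V\ne0$ be a $G$-module. Then*
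$$\bigl|(L(\sigma_1)\otimes\cdots\otimes L(\sigma_m)\otimes V)^{G_1}\bigr|\le\sum_i|\sigma_i|-2\max_i|\sigma_i|+|V|.$$
*The right side is at most $(m-2)(p-1)(h-1)+|V|$.*

*Proof.* We may assume that $|\sigma_1|$ is maximal. Put $N=L(\sigma_2)\otimes\cdots\otimes L(\sigma_m)\otimes V$. The module of invariants is $Y=\operatorname{Hom}_{G_1}(L(\sigma_1)^*,N)$.

Since $L(\sigma_1)^*$ is simple over $G_1$, evaluation $Y\otimes L(\sigma_1)^*\to N$ is an injective $G$-homomorphism. Therefore $|Y|\le|N|-|\sigma_1|$, which is the first claim. The second follows from $|\sigma_2|\le|\sigma_1|$. ∎

A *basic product* is a module $P(\boldsymbol\sigma)\otimes L(\gamma)$ with $\boldsymbol\sigma\in X_1^n$ and $\gamma\in\Gamma$. There are finitely many of them. The next lemma holds for every $p$.

**Lemma 3.** *Let $Q,Q'$ be basic products.*

(a) $|\mathcal H(Q,Q')|<2c$.

(b) $|\mathcal H(L(\tau),Q)|<c$ *for all $\tau\in X_1$.*

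(c) *If $D\otimes V^{[1]}$ is a non-zero summand of $Q$, then $|V|<c$.*

*Proof.* The dual of a restricted simple module is restricted. Lemma 2 with $m=2n$ gives
$$p\,|\mathcal H(Q,Q')|\le 2c(p-1)+2(c-1)<2pc.$$
With $m=n+1$ it gives
$$p\,|\mathcal H(L(\tau),Q)|\le c(p-1)+(c-1)<pc.$$
This proves (a) and (b).

In (c), the module $\mathcal H(D,D)\otimes\operatorname{End}_k(V)$ is a summand of $\mathcal H(Q,Q)$ by (2.1). Since $\mathcal H(D,D)\neq0$, part (a) gives $2|V|<2c$. ∎

## 3. Splitting off a Frobenius twist

Since $G$ is reduced and $k$ is algebraically closed, a $G(k)$-stable subspace of a $G$-module is a submodule.

**Lemma 4.** *Let $A\neq0$ be a finite-dimensional algebra with radical $J$, on which $G$ acts rationally by automorphisms. If $|A|<2(p-h+1)$, then $A=S\oplus J$ for a $G$-stable unital subalgebra $S$.*

*Proof.* We use induction on $\dim A$. All powers of $J$ are $G$-stable.

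Suppose $J^2\ne0$. By induction, the radical of $A/J^2$ has a $G$-stable complement $A'/J^2$. Then $A'$ is a proper $G$-stable subalgebra of $A$ with radical $J^2$. By induction again, $A'=S\oplus J^2$ with $S$ a $G$-stable subalgebra. Hence $A=S\oplus J$.

Now suppose $J^2=0$, and put $\bar A=A/J$. By Wedderburn's principal theorem, $A\to\bar A$ has an algebra section $s_0$. The set of all algebra sections is
$$s_0+\operatorname{Der}(\bar A,J)\subset\operatorname{Hom}_k(\bar A,A),$$
and this set is $G$-stable. Its linear span $Y$ therefore fits into an exact sequence of $G$-modules
$$0\to\operatorname{Der}(\bar A,J)\to Y\to k\to0,$$
in which the sections are the preimages of $1$.

The algebra $\bar A$ is a product of matrix algebras, so every derivation $\bar A\to J$ is inner. Thus $\operatorname{Der}(\bar A,J)$ is a quotient of $J$ as a $G$-module. By Lemma 1(a) the sequence splits. So there is a $G$-invariant section, and we take $S$ to be its image. ∎

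**Proposition 5.** *Let $M\ne0$ be a $G$-module with $|\mathcal H(M,M)|<2(p-h+1)$. Then $M$ is a direct sum of modules $D\otimes L(\delta)^{[1]}$, where each $D$ is a $G$-module that is indecomposable over $G_1$.*

*Proof.* Apply Lemma 4 to the algebra $A=\mathcal H(M,M)$. The complement $S$ is a product of matrix algebras $S_i$. Each $S_i$ is $G$-stable because $G$ is connected.

The action on $S_i$ is given by a homomorphism $G\to\mathrm{PGL}_{d_i}$, and this lifts to $\mathrm{GL}_{d_i}$. Indeed, the pullback of $\mathrm{GL}_{d_i}\to\mathrm{PGL}_{d_i}$ is a central extension of $G$ by $\mathbb G_m$, hence a connected reductive group. Its derived group maps onto $G$ by a central isogeny. That isogeny is an isomorphism because $G$ is simply connected.

So there are $G$-modules $V_i$ with $S_i\cong\operatorname{End}_k(V_i)$ as $G$-algebras. After twisting, we have an inclusion of $G$-algebras
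$$S^{[1]}=\prod_i\operatorname{End}_k\bigl(V_i^{[1]}\bigr)\subset\operatorname{End}_{G_1}(M).$$
Put $D_i=\operatorname{Hom}_{S^{[1]}}(V_i^{[1]},M)$, a $G$-submodule of $\operatorname{Hom}_k(V_i^{[1]},M)$. The evaluation map
$$\bigoplus_iD_i\otimes V_i^{[1]}\longrightarrow M$$
is a $G$-homomorphism. It is bijective because $S^{[1]}$ is semisimple, with simple modules $V_i^{[1]}$.

Let $e\in\operatorname{End}_k(V_i^{[1]})$ be an idempotent of rank one, with image $kv$. Since $G_1$ fixes $v$, the map $f\mapsto f(v)$ is a $G_1$-isomorphism $D_i\to eM$. The idempotent $e$ is primitive in $\operatorname{End}_{G_1}(M)$, because it is primitive modulo the radical. So $D_i$ is indecomposable over $G_1$.

Finally, $2|V_i|=|S_i|<2(p-h+1)$. Hence $V_i$ is semisimple by Lemma 1(b). ∎

The indecomposability statement in the next lemma goes back to Donkin [D1]; compare [G1, Lemma 9.1] and [G2].

**Lemma 6.** *Let $D$ be a $G$-module that is indecomposable over $G_1$, and let $N,N'$ be $G$-modules.*

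(a) *If $N$ is indecomposable over $G_r$, then $D\otimes N^{[1]}$ is indecomposable over $G_{r+1}$.*

(b) *If $D\otimes N^{[1]}\cong D\otimes N'^{[1]}$ over $G_{r+1}$, then $N\cong N'$ over $G_r$.*

*Both statements also hold with $G$ in place of $G_r$ and $G_{r+1}$.*

*Proof.* The algebra $\mathcal H(D,D)$ is local. As a $G$-module it is $k1\oplus J$, where $J$ is its radical. By (2.1),
$$\operatorname{Hom}_{G_{r+1}}(D\otimes N^{[1]},D\otimes N'^{[1]})=\operatorname{Hom}_{G_r}(N,N')\oplus\bigl(J\otimes\operatorname{Hom}_k(N,N')\bigr)^{G_r}.$$
Projection onto the first summand preserves composition and identity maps. It therefore preserves isomorphisms, which proves (b).

For $N=N'$ the projection is a surjective algebra homomorphism with nilpotent kernel. If its target is local, so is its source. This proves (a). The proof for $G$ is the same. ∎

**Lemma 7.** *Let $D,D'$ be $G$-modules that are indecomposable and isomorphic over $G_1$. If $|\mathcal H(D,D')|<2(p-h+1)$, then $D\cong D'$ over $G$.*

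*Proof.* The non-isomorphisms form a $G$-stable hyperplane $R\subset\mathcal H(D,D')$. The quotient is trivial because $G$ has no non-trivial characters. By Lemma 1(a), $H^1(G,R)=0$. So some element outside $R$ is $G$-invariant, and it is a $G$-isomorphism. ∎

These results give a Steinberg-type theorem for arbitrary indecomposable modules with bounded weights.

**Corollary 8.** *Every indecomposable $G$-module $M$ with $|M|<p(p-h+1)$ is isomorphic to $D\otimes L(\delta)^{[1]}$, where $D$ is a $G$-module that is indecomposable over $G_1$. The weight $\delta$ and the isomorphism class of $D$ are unique.*

*Proof.* We have $|\mathcal H(M,M)|\le2|M|/p$, so Proposition 5 applies. Suppose $D'\otimes L(\delta')^{[1]}$ is a second factorisation. Then $D\cong D'$ over $G_1$ by Krull–Schmidt, and $|D|,|D'|\le|M|$. Now apply Lemmas 7 and 6(b). ∎

## 4. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* The hypothesis $p\ge n(h-1)$ says exactly that
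$$c\le p-h+1.$$
In particular $\Gamma\subset X_1$.

(1) By Lemma 3(a) and Proposition 5, each basic product is a direct sum of modules $D\otimes L(\delta)^{[1]}$ with $D$ indecomposable over $G_1$. By Lemma 3(c), every $\delta$ that occurs lies in $\Gamma$. Fix such a decomposition of each basic product. Let $\mathcal D$ be a set of representatives for the $G$-isomorphism classes of the modules $D$ that occur. It is finite.

Suppose $D\otimes L(\delta)^{[1]}$ and $D'\otimes L(\delta')^{[1]}$ occur in basic products $Q$ and $Q'$. By (2.1) and Lemma 3(a),
$$|\mathcal H(D,D')|\le|\mathcal H(Q,Q')|<2c.$$
So by Lemma 7, distinct members of $\mathcal D$ are non-isomorphic over $G_1$.

The restriction of $D\otimes N^{[1]}$ to $G_1$ is a sum of copies of $D$. For $N\ne0$ it therefore determines $D\in\mathcal D$. By Lemma 6, the modules $D\otimes L(\delta)^{[1]}$ are then indecomposable and pairwise non-isomorphic. Krull–Schmidt gives the uniqueness of the matrices, and of $\mathcal D$ up to isomorphism.

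(2) We have $[D_0,\dots,D_r]=D_0\otimes[D_1,\dots,D_r]^{[1]}$, and restriction to $G_1$ determines $D_0$. The claim follows from Lemma 6 by induction on $r$.

(3) We claim that for all $s\ge0$,
$$\bigotimes_{j<s}P(\boldsymbol\lambda^j)^{[j]}\cong\bigoplus_{D_0,\dots,D_{s-1},\,\gamma}\bigl([D_0,\dots,D_{s-1}]\otimes L(\gamma)^{[s]}\bigr)^{\oplus\left(B(\boldsymbol\lambda^0,D_0)\cdots B(\boldsymbol\lambda^{s-1},D_{s-1})\right)_{0,\gamma}}.\tag{4.1}$$
For $s=0$ both sides are $k$. To pass from $s$ to $s+1$, tensor with $P(\boldsymbol\lambda^s)^{[s]}$ and apply (1.1) inside $\bigl(P(\boldsymbol\lambda^s)\otimes L(\gamma)\bigr)^{[s]}$.

For $s\ge r$, the left side of (4.1) is $P(\boldsymbol\lambda)$ by Steinberg's theorem. We have $\boldsymbol\lambda^r=\boldsymbol0$, and $P(\boldsymbol 0)\otimes L(\gamma)=L(\gamma)$ is simple over $G_1$. Hence $B(\boldsymbol\lambda^r,D)_{\gamma,\delta}=0$ for $\delta\ne0$. Taking $s=r+1$ proves (3).

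(4) Restrict (4.1), with $s=r$, to $G_r$ and use (2). ∎

We next recall truncation to a Levi subgroup. Let $\alpha$ be a simple root, and let $H_\alpha$ be the Levi subgroup with roots $\pm\alpha$. Its derived group is $\mathrm{SL}_2$. If all weights of a module $N$ are $\le\nu$, the *truncation of $N$ at $\nu$* is the $H_\alpha$-module
$$N^\alpha=\bigoplus_{m\ge0}N_{\nu-m\alpha}.$$
Truncation is additive. It commutes with tensor products and Frobenius twists, the reference weights being added or multiplied by $p$. At $\nu$, it sends $L(\nu)$ and $T(\nu)$ to the simple and indecomposable tilting $H_\alpha$-modules of highest weight $\nu$ ([J2, II.2.11], [D2, Proposition 1.5]).

*Proof of Corollary C.* Let $\sigma,\tau\in X_1$. By Theorem A(1), $K(\sigma,\tau)\cong D\otimes L(\delta)^{[1]}$ with $D\in\mathcal D$. The module $D$ has unique highest weight $\sigma+\tau-p\delta$.

Fix a simple root $\alpha$ and truncate. Then $D^\alpha\otimes(L(\delta)^\alpha)^{[1]}$ is a non-zero summand of a tensor product of two restricted simple $\mathrm{SL}_2$-modules. For $\mathrm{SL}_2$ and $n=2$ we have $c=1$, so Lemma 3(c) gives $\langle\delta,\alpha^\vee\rangle=0$. As $\alpha$ was arbitrary, $\delta=0$. Thus $K(\sigma,\tau)\in\mathcal D$.

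By Theorem A(2), $\bigotimes_jK(\lambda^j,\mu^j)^{[j]}$ is indecomposable. It is a summand of $L(\lambda)\otimes L(\mu)$ and has $\lambda+\mu$ as a weight, so it is $K(\lambda,\mu)$. The last assertion follows by comparing dimensions. ∎

## 5. The group $\mathrm{SL}_3$

In this section $G=\mathrm{SL}_3$, $p\ge5$ and $n=2$. Let $E=L(1,0)$ be the natural module. Let $H=H_{\alpha_2}$, where $\alpha_2=(-1,2)$. We write $T_H(x,y)$ and $\chi_H(x,y)$ for the indecomposable tilting modules and Weyl characters of $H$. The module $T_H(x,y)$ restricts to the tilting module $T(y)$ of $\mathrm{SL}_2$. "By symmetry" refers to the graph automorphism $(a,b)\mapsto(b,a)$.

### 5.1. Known facts

**(F1)** If $\sigma\in X_1\setminus C_2$, then $L(\sigma)=T(\sigma)$ has character $\chi(\sigma)$. If $\sigma=(a,b)\in C_2$, then $\operatorname{ch}L(\sigma)=\chi(a,b)-\chi(p-2-b,p-2-a)$. This is classical.

**(F2)** The non-tilting indecomposable summands of the modules $L(\sigma)\otimes L(\tau)$ with $\sigma,\tau\in X_1$ are exactly the $L(\nu)$ and $M(\nu)$ with $\nu\in C_2$ [BDM2, Theorem A].

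**(F3)** If $\min(a,b)\le p-2$ and $a+b\le3p-3$, then the $G$-socle of $T(a,b)$ is simple with restricted highest weight [BDM2, Theorem B]. In the labelling of that paper, these weights lie, up to symmetry, in the alcoves $1,2,3,4,6$ and on the walls $1|2$, $2|3$, $3|4$, $4|6$.

**(F4)** Let $\nu\in(p-1)\rho+X_1$. Then $T(\nu)$ is an indecomposable injective $G_1$-module, and $T(\nu+p\xi)\cong T(\nu)\otimes T(\xi)^{[1]}$ for $\xi\in X^+$ [D2, §2]. Moreover $T(\nu)$ is a summand of $\mathrm{St}\otimes L(\nu-(p-1)\rho)$ [P, §2, Corollary A].

**(F5)** Tensor products of tilting modules are tilting, as are restrictions of tilting modules to Levi subgroups [D2, §1].

**(F6)** For $\mathrm{SL}_2$ and $0\le b\le p-2$, the module $T(b)$ is a summand of $T(y)\otimes T(y')$ if and only if, for some integer $m$,
$$b=y+y'-2m,\qquad 0\le m\le\min(y,y'),\qquad y+y'-m\le p-2.$$
This is the fusion rule [GeM].

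### 5.2. Summands of basic products

**Lemma 9.** *If $\sigma\in C_2$ and $\gamma\in\Gamma$, then $L(\sigma)\otimes L(\gamma)$ is a direct sum of restricted simple modules. Every non-tilting indecomposable summand of a basic product is $L(\nu)$ or $M(\nu)$ with $\nu\in C_2$.*

*Proof.* As $\varepsilon$ runs over the weights of $L(\gamma)$, the weights $\sigma+\varepsilon$ lie in the closure of the alcove of $\sigma$. So they are pairwise unlinked.

The module $L(\sigma)\otimes L(\gamma)$ is a quotient of $\Delta(\sigma)\otimes L(\gamma)$, where $\Delta(\sigma)$ is the Weyl module, and the latter product has character $\sum_\varepsilon\chi(\sigma+\varepsilon)$. Hence $L(\sigma)\otimes L(\gamma)$ is the direct sum of the translates of $L(\sigma)$ to the linkage classes of the $\sigma+\varepsilon$. By [J2, II.7.15], the translate is $L(\sigma+\varepsilon)$ if $\sigma+\varepsilon$ lies in the upper closure of the alcove, and zero otherwise. Weights in that upper closure are restricted. This proves the first claim.

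Now consider $L(\sigma)\otimes L(\tau)\otimes L(\gamma)$. If neither $\sigma$ nor $\tau$ lies in $C_2$, it is tilting by (F1) and (F5). Otherwise the first claim makes it a direct sum of products of two restricted simple modules, and (F2) applies. ∎

**Lemma 10.** *For $\sigma\in X_1$, the restriction $L(\sigma)|_H$ is a direct sum of modules $T_H(x,y)$ with $x\le p-1$.*

*Proof.* We first show that the restriction is tilting. For $\sigma\notin C_2$ this follows from (F1) and (F5).

Let $R$ be the degree $p$ part of $S(E)/(e_1^p,e_2^p,e_3^p)$, where $e_1,e_2,e_3$ is the standard basis of $E$. It has highest weight $(p-2,1)\in C_2$. Its dimension is $\binom{p+2}2-3$, which equals $\dim L(p-2,1)$ by (F1). So $R\cong L(p-2,1)$.

Over $H$ we have $R=\bigoplus_{d=1}^{p}e_1^{p-d}R_d$, where $R_d$ is the degree $d$ part of $k[e_2,e_3]/(e_2^p,e_3^p)$. Over $\mathrm{SL}_2$, the module $R_d$ is $L(d)$ for $d<p$ and $L(p-2)$ for $d=p$. Thus $R|_H$ is tilting.

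Any $L(\sigma)$ with $\sigma\in C_2$ is a translate of $R$ [J2, II.7.15]. It is therefore a summand of $R\otimes L(\nu)$, where $\nu$ is the dominant $W$-conjugate of $\sigma-(p-2,1)$. The two weights lie in the same alcove, so $|\nu|\le p-2$ and $L(\nu)$ is tilting. Hence $L(\sigma)|_H$ is tilting.

For the bound on $x$, use the classical branching rule
$$\chi(a,b)=\sum_{i=0}^a\sum_{j=0}^b\chi_H(a-2i-j,\ b+i-j).$$
If $T_H(x,y)$ is a summand of the tilting module $L(a,b)|_H$, then $\chi_H(x,y)$ has positive coefficient in $\operatorname{ch}L(a,b)$. By (F1) it also has positive coefficient in $\chi(a,b)$. So $x\le a\le p-1$. ∎

**Proposition 11.** *If $T(a,b)$ is a summand of a basic product $L(\sigma)\otimes L(\tau)\otimes L(\gamma)$ and $\min(a,b)\le p-2$, then*
$$a+b\le3p-4+|\gamma|\le 3p-3.$$

*Proof.* By symmetry assume $b\le p-2$. The module $T_H(a,b)$ is a summand of $T(a,b)|_H$. By Lemma 10 and Krull–Schmidt, we can choose summands $T_H(x,y)$, $T_H(x',y')$ and $T_H(x'',y'')$ of the restrictions of $L(\sigma)$, $L(\tau)$ and $L(\gamma)$, and a weight $(a',b')$, such that

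- $T_H(a',b')$ is a summand of $T_H(x,y)\otimes T_H(x',y')$, and
- $T_H(a,b)$ is a summand of $T_H(a',b')\otimes T_H(x'',y'')$.

Apply (F6) to the second statement. It gives $b'\le p-2$ and $(a,b)=(a'+x'',b'+y'')-m'\alpha_2$ with $m'\ge0$. Since $(x'',y'')$ is a weight of $L(\gamma)$, we get
$$a+b\le a'+b'+|\gamma|.$$

Now apply (F6) to the first statement. It gives $(a',b')=(x+x',y+y')-m\alpha_2$ with $y+y'-m\le p-2$. By Lemma 10,
$$a'+b'=x+x'+(y+y'-m)\le2(p-1)+(p-2)=3p-4.\qquad∎$$

The analysis in [BDM2] allows for tilting summands with non-simple socle, denoted there by $T(8)$ and $T(6|8)$. Their highest weights satisfy $\min(a,b)\le p-2$ and $a+b\ge3p-2$. Proposition 11 shows that they never occur.

### 5.3. Proof of Theorem B

Let $\mathcal L$ be the list in Theorem B(1). It has
$$(2p-1)^2+p(p-1)+(p-1)(p-2)=6p^2-8p+3$$
members.

**Step 1: $\mathcal D\subset\mathcal L$, and part (2).** Let $N$ be an indecomposable summand of a basic product.

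Suppose first that $N=T(a,b)$ with $a,b\ge p-1$. By (F4), $N\cong T(\nu)\otimes T(\xi)^{[1]}$ with $\nu\in(p-1)\rho+X_1$. Here $T(\nu)$ belongs to $\mathcal L$ and has simple $G_1$-socle. Lemma 3(c) gives $\xi\in\Gamma$, so $T(\xi)=L(\xi)$.

In all other cases, Lemma 9 and Proposition 11 show that $N\in\mathcal L$. Its $G$-socle is simple and restricted, by (F3) and the definition of $M(\nu)$. Consider
$$\operatorname{soc}_{G_1}N\cong\bigoplus_{\tau\in X_1}L(\tau)\otimes\mathcal H(L(\tau),N)^{[1]}.$$
This is a semisimple $G$-module, by Lemmas 3(b) and 1(b) and Steinberg's theorem. It therefore equals $\operatorname{soc}_GN$, and so it is simple over $G_1$. Hence $N$ is indecomposable over $G_1$ and occurs in (1.1) with $\delta=0$.

This proves (2) and the inclusion $\mathcal D\subset\mathcal L$. It also shows that every member of $\mathcal D$ has simple $G_1$-socle.

**Step 2: $\mathcal L\subset\mathcal D$.** By Step 1 it suffices to show that each member of $\mathcal L$ is a summand of a basic product. For $L(\nu)$ and $M(\nu)$ this is (F2). For $T(a,b)$ with $a,b\ge p-1$ it is (F4). By symmetry, it remains to treat $T(a,b)\in\mathcal L$ with $b\le p-2$.

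- If $a\le p-1$, then $T(a,b)$ is a summand of the tilting module $L(a,0)\otimes L(0,b)$, by highest weights.
- If $p\le a\le2p-2$, use $L(p-1,b)\otimes L(a-p+1,0)$ in the same way.
- If $a=2p-2+m$ with $m\ge1$ and $b+m\le p-2$, consider the tilting module $L(p-1,b+m)\otimes L(p-1,m)$. Its truncation along $\alpha_2$ is $T_H(p-1,b+m)\otimes T_H(p-1,m)$, which has $T_H(a,b)$ as a summand by (F6). Each summand $T(\nu)$ truncates to $T_H(\nu)$ or to zero, so $T(a,b)$ is a summand.
- If $a+b=3p-3$, then $T(a,b)$ is a summand of $T(a-1,b)\otimes E$. By the preceding cases, $T(a-1,b)$ is a summand of a product of two restricted simple modules.

Thus $\mathcal D=\mathcal L$.

**Step 3: every member occurs.** Over $\mathrm{SL}_2$ we have $\operatorname{ch}T(2p-2)=\chi(2p-2)+\chi(0)$. Comparing characters shows that $T(2p-4)$ is a summand of $T(p-1)\otimes T(p-1)$. By truncation, $\mathrm{St}\otimes\mathrm{St}$ has the summand
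$$T(2p-1,2p-4)\cong T(p-1,2p-4)\otimes E^{[1]}.\tag{5.1}$$
By symmetry it also has a summand with $\delta=\omega_2$.

Let $D\in\mathcal D$ occur in (1.1) for $L(\sigma)\otimes L(\tau)\otimes L(\gamma)$. If $\gamma=0$, then $D$ is the factor $D_0$ of a summand of $L(\sigma)\otimes L(\tau)$. If $\gamma\ne0$, then by (4.1) it is the factor $D_1$ of a summand of
$$L((p-1)\rho+p\sigma)\otimes L((p-1)\rho+p\tau).$$
This completes the proof of (1).

**Step 4: socles and heads.** Let $D\in\mathcal D$ have $G_1$-socle $L(\sigma)$. For $\tau\in X_1$, the module $\mathcal H(L(\tau),D)$ is $k$ if $\tau=\sigma$ and zero otherwise. By (2.1),
$$\operatorname{Hom}_G\bigl(L(\tau+p\xi),D\otimes N^{[1]}\bigr)\cong\begin{cases}\operatorname{Hom}_G(L(\xi),N)&\text{if }\tau=\sigma,\\0&\text{otherwise.}\end{cases}$$
By induction, every $[D_0,\dots,D_r]$ has simple socle. The dual of a summand of $L(\lambda)\otimes L(\mu)$ is again a summand of a product of two simple modules, so the heads are simple too. This proves (3). ∎

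### 5.4. Computing the matrices

For $\mathrm{SL}_3$ the matrices $B$ are $3\times3$, and the proof shows how to compute them from $L(\sigma)\otimes L(\tau)\otimes L(\gamma)$.

- If $\sigma$ or $\tau$ lies in $C_2$, Lemma 9 reduces this module to products of two restricted simple modules. These are decomposed by the algorithm of [BDM2].
- Otherwise the module is tilting, and is decomposed by subtracting tilting characters. The characters needed are given by [BDM2, Theorem B] and (F4).

Theorem B(2) then identifies $D$ and $\delta$ for each summand.

**Example.** By (5.1), decomposing $L((p-1)\rho+p(p-2,1))\otimes\mathrm{St}$ digit by digit produces the term $T(2p-1,2p-4)\otimes L(p-2,1)^{[1]}$. Carrying $E$ to the next digit and applying Lemma 9 splits this term as
$$\bigl(T(p-1,2p-4)\otimes L(p-1,1)^{[1]}\bigr)\ \oplus\ \bigl(T(p-1,2p-4)\otimes L(p-3,2)^{[1]}\bigr).$$
Both summands are indecomposable by Theorem A(2).

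## 6. The hypothesis on $p$

**It cannot be dropped.** For $\sigma\in X_1$, the module $T(2(p-1)\rho+w_0\sigma)$ is a summand of $\mathrm{St}\otimes L((p-1)\rho+w_0\sigma)$. It contains the $G_1$-projective cover of $L(\sigma)$ exactly once as a $G_1$-summand (see [P] and the introduction of [S]). If it has the form $D\otimes V^{[1]}$ with $D$ indecomposable over $G_1$, then $\dim V=1$ and it restricts to that projective cover.

So the conclusion of Theorem A for $n=2$ implies Donkin's tilting module conjecture. That conjecture fails for type $G_2$ with $p=2$ [BNPS1]. The best general bound under which it is known is $p\ge2h-4$; see [BNPS2]. The present argument does not decide whether, for small $p$, some finite family exists whose members are allowed to decompose over $G_1$.

**It can be weakened for smaller digits.** Let $p\ge h$, let $n$ be arbitrary, and redefine $c=p-h+1$. Allow only those $\boldsymbol\sigma\in X_1^n$ with
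$$\sum_i|\sigma_i|-\max_i|\sigma_i|\le c(p-1).$$
The first inequality of Lemma 2 still gives Lemma 3, and the rest of the proof is unchanged. Thus Theorem A holds for every $\boldsymbol\lambda$ whose digit tuples $\boldsymbol\lambda^j$ all satisfy this condition.
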